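\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,enumerate}
\newtheorem{Lem}{Lemma}
\newtheorem{Th}{Theorem}
\newtheorem{Def}{Definition}
\DeclareMathOperator{\supp}{supp}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Proof}{\medskip\noindent{\it Proof:}\; }
\newcommand{\Remark}{\medskip\noindent{\bf Remark.}\; }
\newcommand{\Done}{\hfill$\Box$\medskip}

\begin{document}
\begin{center}
{\bf\Large Semi-Classical Fourier Integral Distributions\\[3pt]
with Degenerate Phase Functions}
\end{center}

\noindent Claude. Autonomous unpublished manuscript

\begin{abstract}
We extend the description of semi-classical Fourier integral distributions by oscillatory integrals to degenerate phase functions. Both directions are proved for smooth phases of constant finite multiplicity and for analytic phases which satisfy a gradient inequality. For an arbitrary analytic phase parametrizing an analytic Lagrangian they hold, with matching orders, on an open dense subset of the Lagrangian.
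\end{abstract}

\section{Introduction}

Alexandrova \cite[Theorem 1]{A} proved that the semi-classical distributions with iterated regularity along a Lagrangian $\Lambda$ are, microlocally, the oscillatory integrals formed with any one non-degenerate phase function for $\Lambda$. The weakest hypothesis under which we know such a theorem in the literature is that the phase be clean; see \cite[Section 25.1]{H} and \cite{GS}. Gomes and Wunsch \cite{GW} weakened the regularity of the distributions but kept the phase non-degenerate. All of these results rest on stationary phase.

This article treats phases for which that method is not available. The factor $h^{m/2}$, where $m$ is the number of phase variables, is then replaced by a weight $h^{q}|\log h|^{l}$. Theorem \ref{main} gives both halves of the characterization for two classes of phases. The first consists of the smooth phases of constant finite multiplicity, and multiplicity one is the theorem of \cite{A}. The second consists of analytic phases satisfying a gradient inequality in the complex domain; their critical sets may be singular and of excess dimension. The orders in the two halves agree on an open dense subset of $\Lambda$. Elsewhere there is at most a finite loss, and an example shows that a loss does occur. Theorem \ref{generic} removes the inequality and the constancy of the multiplicity at generic points of $\Lambda$. Theorem \ref{nec} shows that, for analytic phases, the inequality is necessary in the real domain and the first half of the characterization always implies the second.

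Section \ref{sprelim} fixes notation and states the results we quote. Section \ref{sosc} proves a non-vanishing lemma for oscillatory integrals and studies their dependence on parameters. The theorems and the examples are in Section \ref{sfio}.

\section{Preliminaries}\label{sprelim}

Throughout, $0<h\le h_0<1$, and $h_0$ may be decreased. We write $a\in S^{k}(1)$ if $|\partial^{\alpha}a|\le C_{\alpha}h^{-k}$ for all $\alpha$. We write $a\in S^{k}_{c}(\Omega)$ if, in addition, $a$ is supported in a compact subset of $\Omega$ independent of $h$. No expansion in $h$ is assumed. Two families agree \emph{microlocally near} $\gamma\in T^{*}\R^{n}$ if their difference is sent to $\Oh(h^{\infty})$ by every operator $Op_h(a)$ with $a\in S^0_c$ supported in some fixed neighborhood of $\gamma$.

Let $\Lambda\subset T^{*}\R^{n}$ be a Lagrangian submanifold. Following \cite{A}, a family $u$ which is tempered in $h$ belongs to $I^{r}_{h}(\R^{n},\Lambda)$ if
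\[
A_{1}\cdots A_{N}Bu=\Oh_{L^{2}}\big(h^{N-r-\frac n4}\big),\qquad N\in\N_0,
\]
whenever $A_j$ and $B$ have symbols in $S^0_c(T^*\R^n)$ and the principal symbols of the $A_j$ vanish on $\Lambda$. For a smooth real function $\varphi(x,\theta)$ on an open set $V\subset\R^{n+m}$ put
\[
I(a,\varphi)=\int e^{\frac ih\varphi}a\,d\theta,\quad
C_{\varphi}=\{\varphi'_{\theta}=0\},\quad
j_{\varphi}=(x,\varphi'_{x}),\quad
\Lambda_{\varphi}=j_{\varphi}(C_{\varphi}).
\]
Suppose that $\varphi$ is non-degenerate and parametrizes $\Lambda$ near $\gamma$. Then \cite[Theorem 1]{A} says that, microlocally near $\gamma$, the elements of $I^{r}_{h}(\R^n,\Lambda)$ are the functions $h^{-m/2}I(a,\varphi)$ with $a\in S_c^{r+n/4}(V)$.

A \emph{scale} is the sequence $w_0,w_1,\dots$ of all the functions
\[
h^{q}|\log h|^{l},\qquad q\in D^{-1}\N_{0},\quad l\in\{0,\dots,D-1\},
\]
for some $D\in\N$, ordered so that $w_{j+1}=o(w_j)$. Any two scales are contained in a third. We shall use the following known results.

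\begin{enumerate}[(F1)]
\item (Hironaka; see \cite{At}.) Let $f,g\not\equiv0$ be real analytic near $0\in\R^d$. There is a proper analytic map $\pi$ from a $d$-dimensional manifold onto a neighborhood of $0$ which is a diffeomorphism over $\{fg\ne0\}$ and has the following property. Every point of the manifold is the center of coordinates in which $f\circ\pi$ and $g\circ\pi$ are monomials times non-vanishing functions.

\item (\cite{Mal}, \cite[Vol.~II]{AGV}.) If $g$ is real analytic near $0$ and $g(0)=0$, there are a neighborhood $\Omega$ of $0$ and a scale such that $\int e^{ig/h}b\sim\sum_j w_j(h)c_j(b)$ for all $b\in C_c^\infty(\Omega)$.

\item (Kashiwara \cite[\S5]{K}.) Let $f\not\equiv0$ be holomorphic near $0$, with $f(0)=0$. Let $W$ be the closure of $\{(p,s\,df(p)):s\in\C,\ f(p)\neq0\}$ in the cotangent bundle. Near $0$, the characteristic variety of $\mathcal Df^{s}$ is $W$. Thus, for every covector at $0$ outside $W$, there is a holomorphic differential operator $P$, independent of $s$ and non-characteristic at that covector, with $Pf^s=0$. Moreover, the conic analytic set $W\cap\{f=0\}$ is isotropic, so the canonical one-form vanishes on every complex submanifold contained in it.

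\item (Tougeron, Mather; see \cite[Vol.~I, \S\S6, 8]{AGV}.) Let $f(y,z)$ be smooth and real. Suppose that $f(y_0,\cdot)$ has a critical point $z_0$ whose Milnor number $\dim\R[[z-z_0]]/(f'_z(y_0,\cdot))$ is finite. Then, after a smooth local change of the variables $z$ depending smoothly on $y$, we have $f=F(\kappa(y),z)$ with $F$ a real polynomial and $\kappa$ a smooth map.

\item (\cite[Theorem 0.1]{BM2} and \cite{BM1}.) A compact semianalytic set in $\R^k$ is the image of a compact real analytic manifold $X$ under an analytic map $\pi$, and $\pi^{*}C^{\infty}(\R^{k})$ is closed in $C^{\infty}(X)$.

\item (\L ojasiewicz; see \cite[\S6]{BM2}.) Near a critical point $p$ of a real analytic function, $|f-f(p)|\le C|df|^{1+\epsilon}$ for some $\epsilon>0$. In particular, $f$ is locally constant on its critical set.
\end{enumerate}

\section{Oscillatory Integrals with Degenerate Phase}\label{sosc}

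This section supplies substitutes for two consequences of stationary phase: the integrals are not all negligible, and they have expansions which can be differentiated in the parameters. All phases are real on the real domain.

\subsection{Non-Vanishing}

Call a sequence $(b_k)_{k\ge1}$ of smooth functions of $d$ variables \emph{moderate} if for every compact $K$ and every $L\in\N$ there is $C$ with
\[
\sup_K|\partial^{\alpha}b_k|\le C^{k}k^{|\alpha|},\qquad|\alpha|\le Lk.
\]
Products of moderate sequences are moderate. By Cauchy's inequalities, so is any sequence of holomorphic functions bounded by $C^k$ on a fixed complex neighborhood. Composition with an analytic map preserves the property. Indeed, at a given point $b_k$ may be replaced by its Taylor polynomial of degree $Lk$, which is bounded by $C^ke^{dk}$ on the unit polydisc. Finally, there are moderate cut-off functions, and hence moderate partitions of unity. They are obtained, following Ehrenpreis, by convolving a characteristic function $k$ times with a mollifier of width $\epsilon/k$ and placing at most $L$ derivatives on each factor.

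\begin{Lem}\label{flat}
Let $f,g\not\equiv0$ be real analytic near $0\in\R^{d}$, let $g(0)=0$, and let $N\in\N_0$. Suppose that $0$ has a neighborhood $\Omega$ such that
\[
G(\lambda,\tau,b)=\int e^{i\lambda g}|f|^{2N+i\tau}b\,dz=\Oh(\lambda^{-\infty}),\qquad\lambda\to+\infty,
\]
for each fixed $\tau\in\R$ and $b\in C_c^\infty(\Omega)$. Then there is $M>0$ such that
\[
\Big|Mg'(p)+\tau\frac{f'(p)}{f(p)}\Big|>1
\]
for all $\tau\in[-1,1]$ and all $p$ near $0$ with $f(p)\ne0$.
\end{Lem}

\Proof We first show that there is a ball $B\Subset\Omega$ about $0$ such that every moderate sequence on $\R^d$ supported in $B$ satisfies
\begin{equation}\label{gev}
|G(\lambda,\tau,b_k)|\le(Ck/\lambda)^{k},\qquad\lambda\ge1,\quad|\tau|\le k.
\end{equation}
Here $C$ depends on the sequence only through its constants.

Take $\pi$ from (F1). If $B$ is small, $\pi^{-1}(\bar B)$ is covered by finitely many small coordinate cubes centered at points of $\pi^{-1}(0)$. In each of them, $f\circ\pi$ is $t^\beta$ times a unit. After absorbing a unit into one coordinate, we also have $g\circ\pi=\pm t^{\alpha}$ with $\alpha\ne0$. Use a moderate partition of unity and split the cubes into orthants, on each of which the Jacobian of $\pi$ has constant sign. This writes $G(\lambda,\tau,b_k)$ as a sum of a fixed number of integrals
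\begin{equation}\label{model}
\int_{\R_+^d}e^{\pm i\lambda t^{\alpha}}t^{i\tau\beta}c_k(t)\,dt,
\end{equation}
where $c_k$ is supported in the unit cube and is moderate, uniformly in $|\tau|\le k$.

Let $Z(s)=\int_{\R_+^d}t^{i\tau\beta-s\alpha}c_k\,dt$ and $\sigma=1/(2\max\alpha_j)$. Integration by parts gives
\[
Z(s)=\prod_{j=1}^d\prod_{l=1}^{(k+3)\alpha_j}(\alpha_js-i\tau\beta_j-l)^{-1}
\int_{\R_+^d}t^{i\tau\beta+(k+3-s)\alpha}\,\partial^{(k+3)\alpha}c_k\,dt.
\]
This continues $Z$ meromorphically to $\re s<k+3$, with finitely many poles, none of them in $k<\re s\le k+\sigma$.

Let $\re s=k+\sigma$ and $\rho=|\operatorname{Im}s|$. The product of the linear factors has modulus at least $C^{-k}(k+\rho)^{(k+3)|\alpha|}$. For $\rho\ge2(|\beta|+1)k$ this follows from their imaginary parts. For smaller $\rho$ it follows from their real parts, since
\[
\prod_{l=1}^{(k+3)\alpha_j}|\alpha_j(k+\sigma)-l|\ge\frac\sigma2\,(\alpha_jk-1)!\qquad\text{if }\alpha_j>0.
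\]
Using also Stirling's formula on $\re s=\sigma\le\frac12$ and the functional equation of $\Gamma$, we obtain on $\re s=k+\sigma$
\begin{equation}\label{line}
|Z(s)|\le C^{k}\Big(\frac{k}{k+\rho}\Big)^{k+3},\qquad
|\Gamma(s)|e^{\pi\rho/2}\le C(k+\rho)^{k}.
\end{equation}

For $x>0$ and $\re\zeta>0$ we have $e^{-\zeta x}=\frac1{2\pi i}\int_{\re s=\sigma}\Gamma(s)(\zeta x)^{-s}ds$. Taking $x=t^\alpha$, integrating in $t$, and letting $\zeta\to\mp i\lambda$, we see that \eqref{model} equals
\[
\frac1{2\pi i}\int_{\re s=\sigma}\Gamma(s)e^{\pm i\pi s/2}\lambda^{-s}Z(s)\,ds.
\]
The integrand is $\Oh(\rho^{-3})$ at infinity in the strip $\sigma\le\re s\le k+\sigma$. This justifies the limit and allows us to move the contour to $\re s=k+\sigma$. By \eqref{line}, the new integral is at most $(Ck)^k\lambda^{-k-\sigma}$. The residues, summed over all the integrals \eqref{model}, form a finite linear combination of functions $\lambda^{-s}(\log\lambda)^l$ with $\re s\le k$. By hypothesis this combination is $\Oh(\lambda^{-k-\sigma})$, so it vanishes identically. This proves \eqref{gev}.

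Now let $\chi_k$ be moderate cut-offs supported in $B$ and equal to $1$ on $\frac12B$. For $p\in\frac14B$ and real $|\eta|\le1$, the sequences
\[
b_k(z)=\chi_k(z)e^{-k|z-p|^{2}-ik\langle\eta,z\rangle}
\]
are uniformly moderate. Hence there is $M$, independent of $p$ and $\eta$, with $|G(Mk,\tau k,b_k)|\le2^{-k}$ for $|\tau|\le1$. Suppose that $f(p)\neq0$ and that $\eta=Mg'(p)+\tau f'(p)/f(p)$ has length at most $1$. Then $\Phi=Mg+\tau\log|f|-\langle\eta,\cdot\rangle$ is critical at $p$. Substituting $z=p+v/\sqrt k$ and using dominated convergence, we get
\[
k^{d/2}|G(Mk,\tau k,b_k)|\to f(p)^{2N}\Big|\int e^{\frac i2\langle\Phi''(p)v,v\rangle-|v|^2}dv\Big|\ne0,
\]
a contradiction.\Done

Taking $f=1$, and noting that constant phases are trivial, we obtain

\begin{Lem}\label{nonzero}
Every neighborhood of a critical point of a real analytic function $g$ contains the support of some $b\in C_c^\infty$ for which $\int e^{ig/h}b$ is not $\Oh(h^\infty)$.
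\end{Lem}

\Remark Statements like Lemma \ref{nonzero} go back to a conjecture of Palamodov; see Jeddi \cite{J} and Barlet \cite{B}. We claim no priority for it. The versions we know concern isolated singularities, whereas we need arbitrary critical sets and also the factor $|f|^{i\tau}$. The use of resolution and the Mellin transform is classical \cite{At,Mal}. Testing with Gaussians is borrowed from the theory of the analytic wavefront set.

\subsection{Dependence on Parameters}

For $f(y,z)$ smooth near $(y_0,z_0)\in\R^n\times\R^d$ let
\[
J_ha(y)=\int e^{\frac ihf(y,z)}a(z)\,dz.
\]

\begin{Def}
The phase $f$ is \emph{regular} at $(y_0,z_0)$ if there are neighborhoods $Y\ni y_0$, $\Omega\ni z_0$ and a number $N$ such that $J_ha=\Oh(h^{-N})$ in $C^\infty(Y)$ for all $a\in C_c^\infty(\Omega)$. It is \emph{expandable} there if there are such neighborhoods and a scale with
\begin{equation}\label{exp}
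e^{-\frac ihf(y_0,z_0)}J_ha=\sum_{j<k}w_j(h)\,T_ja+\Oh(w_k)\quad\text{in }C^{\infty}(Y)
\end{equation}
for all $k$ and all $a\in C_c^\infty(\Omega)$, where $T_ja\in C^\infty(Y)$ is independent of $h$.
\end{Def}

By the Banach--Steinhaus theorem, the $T_j$ are continuous, and all these estimates are uniform on bounded sets of amplitudes. The same is true in (F2). The estimates therefore extend to amplitudes $a(y,z)$: apply them to $\partial^\alpha_{y'}a(y',\cdot)$ and set $y'=y$. In particular, both notions are invariant under smooth changes of $z$ depending on $y$.

\begin{Lem}\label{anal}
Let $f$ be analytic with $df(y_0,z_0)=0$, and consider the inequality
\begin{equation}\label{ineq}
|f'_y|\le C|f'_z|.
\end{equation}
\begin{enumerate}[(a)]
\item If \eqref{ineq} holds in a complex neighborhood of $(y_0,z_0)$, then $f$ is regular at that point.
\item If $f$ is regular at $(y_0,z_0)$, it is expandable there.
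\item If $f$ is regular at $(y_0,z_0)$, then \eqref{ineq} holds in a real neighborhood.
\end{enumerate}
\end{Lem}

\Proof We may assume that $(y_0,z_0)=0$, $f(0)=0$, and $f\not\equiv0$. Let $(\eta,\zeta)$ be dual to $(y,z)$.

(a) The set $W$ of (F3) lies in $\{|\eta|\le C|\zeta|\}$. Hence $\R^n\setminus0$ is covered by finitely many closed cones $\Gamma$ with the following property. There is an operator $P$ with $Pf^s=0$ which is non-characteristic at $(y,z;\eta,0)$ for $\eta\in\Gamma$ and $(y,z)$ in a small set $Y\times\Omega$. Taking $s=0,1,2,\dots$ and summing the exponential series gives $Pe^{if/h}=0$ for every $h$. Write
\[
{}^tP\big(e^{-i\langle y,\eta\rangle}b\big)=e^{-i\langle y,\eta\rangle}(\sigma b+Rb),\qquad\eta\in\Gamma.
\]
Here $\sigma(y,z,\eta)\ne0$ is homogeneous in $\eta$ of degree $\operatorname{ord}P$, and the coefficients of the differential operator $R$ are polynomials in $\eta$ of lower degree. For $b\in C_c^\infty(Y\times\Omega)$, $|\eta|\ge1$ and every $k$, it follows that
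\[
\int e^{\frac ihf-i\langle y,\eta\rangle}b=\int e^{\frac ihf-i\langle y,\eta\rangle}(-R\sigma^{-1})^kb=\Oh(|\eta|^{-k}),
\]
uniformly in $h$. With $b=\chi(y)a(z)$ this proves regularity, with $N=0$.

(b) Take $N\ge1$, and shrink $Y\times\Omega$ so that (F2) applies to $f$ there. Let $v_h=\chi J_ha$ with $\chi\in C_c^\infty(Y)$. There are $c_j\in\mathcal E'(Y)$ such that the ordinary Fourier transforms satisfy, for all $L$ and $k$,
\begin{equation}\label{two}
|\hat v_h(\eta)|\le C_Lh^{-N}\langle\eta\rangle^{-L},\qquad
\Big|\hat v_h(\eta)-\sum_{j<k}w_j\hat c_j(\eta)\Big|\le C_kw_k\langle\eta\rangle^{M_k}.
\end{equation}
We claim that the $c_j$ are smooth. Fix $q_0\in D^{-1}\N_0$, and let $w_0,\dots,w_{k-1}$ be the members of the scale with $q\le q_0$. Then $w_k=\Oh(h^{q_0+2\delta})$ for some $\delta>0$. Put $h=t\langle\eta\rangle^{-L}$ with $t\in[h_0/2,h_0]$. The first bound in \eqref{two} makes $\hat v_h(\eta)$ rapidly decreasing, so the second gives
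\[
\sum_{j<k}w_j\big(t\langle\eta\rangle^{-L}\big)\hat c_j(\eta)=\Oh\big(\langle\eta\rangle^{M_k-L(q_0+2\delta)}\big).
\]
The functions $t^q(\log t)^l$ which occur here span a finite-dimensional space, on which the supremum over $[h_0/2,h_0]$ is a norm. Dilation by $\lambda\ge1$ acts on this space with norm $\Oh(\lambda^{q_0+\delta})$. Hence $\hat c_j(\eta)=\Oh(\langle\eta\rangle^{M_k-L\delta})$ for $j<k$ and all $L$, which proves the claim.

The remainder in the second bound of \eqref{two} therefore obeys the first bound as well. The geometric mean of the two shows that $v_h-\sum_{j<k}w_jc_j=\Oh(w_k^{1/2}h^{-N/2})$ in $C^\infty$. Since $k$ is arbitrary, \eqref{exp} follows.

(c) Let $b\in C_c^\infty(Y\times\Omega)$ and let $e\in\R^n$ be a unit vector. Regularity and complex conjugation give
\[
\Big|\int e^{i\rho f+i\lambda\langle e,y\rangle}b\,dy\,dz\Big|\le C_L\langle\rho\rangle^{N}\lambda^{-L},\qquad\rho\in\R,\quad\lambda\ge1,
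\]
where we may take $N\ge2$ to be an integer. On a bounded interval, $|t|^{2N+i\tau}$ agrees with a compactly supported function whose Fourier transform is $\Oh(\langle\rho\rangle^{-2N})$. Integrating in $\rho$, we see that Lemma \ref{flat} applies with $g=\langle e,y\rangle$.

Suppose that $|f'_y|\le C(|f|+|f'_z|)$ fails for every $C$ in every neighborhood of $0$. Then there are real points $p_k\to0$ with $f(p_k)\ne0$ along which $f/|f'_y|\to0$ and $f'/|f'_y|\to(e,0)$, for some unit vector $e$. Take $M$ from Lemma \ref{flat} for this $e$, and put $\tau_k=-Mf(p_k)/|f'_y(p_k)|$. Then $\tau_k\to0$ and $Mg'+\tau_kf'(p_k)/f(p_k)\to0$, contrary to that lemma. So the inequality holds, and (F6) allows us to absorb the term $|f|$.\Done

\Remark Part (a) follows an idea of Kashiwara and Kawai \cite{KK}, who used characteristic varieties to bound the singular spectrum of products of powers $(f+i0)^s$.

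\medskip
The next lemma is for smooth phases.

\begin{Lem}\label{mu}
Let $f$ be smooth, and let $z(y)$ be continuous near $y_0$ with $z(y_0)=z_0$. Suppose that $df(y,z(y))=0$ and that $f(y,\cdot)$ has the same finite Milnor number $\mu$ at $z(y)$ for all $y$. Then $f$ is expandable at $(y_0,z_0)$.
\end{Lem}

\Proof By (F4) we may assume that $f=F(\kappa(y),z)$, where $\kappa$ takes values in $\R^k$, $\kappa(y_0)=0$, $z_0=0$, and $F(0,0)=0$. Choose a ball $B\subset\C^d$ about $0$ whose closure contains no other critical point of $F(0,\cdot)$. For small complex $(t,\zeta)$, the equation $F'_z(t,z)=\zeta$ has $\mu$ solutions $z_1,\dots,z_\mu$ in $B$, counted with multiplicity, and none on $\partial B$. Their symmetric holomorphic functions are holomorphic in $(t,\zeta)$. For each $t$ the solutions are simple for generic $\zeta$, by Sard's theorem. Put $g_j=F(t,z_j)-\langle\zeta,z_j\rangle$. Where the solutions are simple,
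\begin{equation}\label{dg}
dg_j=\langle F'_t(t,z_j),dt\rangle-\langle z_j,d\zeta\rangle.
\end{equation}
Let $S_\C$ be the analytic set of those small $t$ for which all $g_j(t,0)$ vanish. Let $S=S_\C\cap\R^k\cap\{|t|\le\epsilon\}$, with $\epsilon$ small.

We first check that $\kappa$ maps a neighborhood $Y$ of $y_0$ into $S$. The function $G=\sum g_j$ is holomorphic, and by \eqref{dg} and continuity $G'_t=\sum F'_t(t,z_j)$ everywhere. At $(\kappa(y),0)$ all the $z_j$ equal $z(y)$. Thus the gradient of $y\mapsto G(\kappa(y),0)$ is $\mu f'_y(y,z(y))=0$, and so $\mu g_j(\kappa(y),0)=G(\kappa(y),0)=0$.

Next, let $\pi:X\to S$ be given by (F5), and put $\tilde f(p,z)=F(\pi(p),z)$. Complexify $X$ near any one of its points. By the identity theorem, $\pi$ maps a connected complex neighborhood of that point into $S_\C$. We regard $z_j$ and $g_j$ as functions of $(p,\zeta)$ and claim that, locally,
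\begin{equation}\label{LS}
|\tilde f'_p(p,z_j)|\le C|\zeta|.
\end{equation}
The holomorphic function $\Delta(p,\zeta)=\prod_j\det F''_{zz}(\pi(p),z_j)$ is not identically zero. For generic $\zeta_0$ we thus have $\Delta(p,s\zeta_0)=s^{l_0}\Delta_0(p,s)$ with $\Delta_0(\cdot,0)\not\equiv0$. Work near a point $p$ where $\Delta_0(p,0)\neq0$, and put $\zeta=s^N\zeta_0$ with $N=\mu!$. The $z_j$ are then single-valued, holomorphic and bounded for small $s\ne0$, hence holomorphic in $(p,s)$ across $s=0$. Now $g_j=0$ for $s=0$, and $\partial_sg_j$ is divisible by $s^{N-1}$ by \eqref{dg}. Therefore $g_j$ is divisible by $s^N$, and so is $\partial_pg_j=\tilde f'_p(p,z_j)$.

Fix one component of $\tilde f'_p$, and let $e_l(p,\zeta)$ be the $l$-th elementary symmetric function of its values at $z_1,\dots,z_\mu$. We have shown that the homogeneous Taylor terms of $e_l$ of degree less than $l$ in $\zeta$ vanish at $\zeta_0$ for $p$ in an open set. They then do so for all $p$, and as $\zeta_0$ is generic they vanish identically. Hence $|e_l|\le C|\zeta|^l$, and the usual bound for the roots of a polynomial gives \eqref{LS}.

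Since $\zeta=\tilde f'_z(p,z_j)$, this is \eqref{ineq} for $\tilde f$ in the complex domain. By Lemma \ref{anal}, $\tilde f$ is expandable at every real point of $X\times B$ where $\tilde f'_z=0$. These points form a compact set, on which $\tilde f=0$. For $a\in C_c^\infty(B\cap\R^d)$ let $K_h(t)=\int e^{iF(t,z)/h}a\,dz$. A partition of unity and non-stationary phase show that $K_h\circ\pi$ has an expansion in $C^\infty(X)$, in a scale independent of $a$.

By (F5), the space $E=\pi^*C^\infty(\R^k)$ is closed, so it contains the coefficients of this expansion. The map $E\to C^\infty(Y)$, $K\circ\pi\mapsto K\circ\kappa$, is well defined because $\kappa(Y)\subset\pi(X)$. It is continuous by the open mapping theorem. Applying it to the expansion gives \eqref{exp}.\Done

\Remark The inequality \eqref{LS} is a form of the theorem of L\^e, Saito and Teissier \cite{LS,T}. For holomorphic forms and holomorphic families of constant Milnor number, expansions with holomorphic coefficients are classical; see the account of Varchenko's work in \cite[Vol.~II]{AGV}.

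\begin{Lem}\label{ae}
Let $f$ be analytic on an open subset of $\R^n\times\R^d$. For almost every $y$, the inequality \eqref{ineq} holds in a complex neighborhood of each point $(y,z)$ at which $df=0$.
\end{Lem}

\Proof By (F6), the critical set is covered by countably many open sets in each of which, after subtraction of a constant, $f$ vanishes on that set and either $f\equiv0$ or (F3) applies. In the first case there is nothing to prove. In the second, suppose that \eqref{ineq} fails for every $C$ in every complex neighborhood of a critical point $(y,z)$. A limit of the covectors $df/|f'_y|$ then gives a point over $(y,z)$ in
\[
Z=W\cap\{f=0,\ \zeta=0,\ \eta\ne0\}.
\]
This set is a countable union of complex submanifolds on each of which the projection to $y$ has constant rank. By (F3), $\langle\eta,dy\rangle=0$ on them, so the rank is less than $n$. The projection of $Z$ thus lies in countably many complex submanifolds of $\C^n$ of positive codimension, and each of these meets $\R^n$ in a null set.\Done

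\section{Semi-Classical Fourier Integral Distributions}\label{sfio}

We now apply these lemmas to $I^r_h(\R^n,\Lambda)$. The statements are microlocal, so they also cover manifolds and the kernels of semi-classical Fourier integral operators.

\subsection{Degenerate Parametrizations}

Near any point of $\Lambda$ there is a real symmetric matrix $A$ such that $y=\xi+Ax$ is a coordinate system on $\Lambda$. We fix $A$ and a small coordinate patch
\[
\Lambda'=\{\gamma(y):y\in Y'\},\qquad\gamma(y)=\big(H'(y),\,y-AH'(y)\big).
\]
Here $H\in C_c^\infty(\R^n;\R)$, and $H$ is analytic on $Y'$ if $\Lambda'$ is analytic. Define the unitary operator
\[
Uv(x)=(2\pi h)^{-\frac n2}\int e^{\frac ih\left(\langle x,y\rangle-H(y)-\frac12\langle Ax,x\rangle\right)}v(y)\,dy.
\]
It conjugates $y$ to $hD_x+Ax$ and $-hD_y$ to $x-H'(hD_x+Ax)$. This leads to two facts established in the proof of \cite[Theorem 1]{A}; see also \cite[Section 4]{GW}.
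\begin{enumerate}[(U1)]
\item If $v\in S_c^{r+n/4}(Y')$, then $Uv\in I^r_h(\R^n,\Lambda)$.
\item If $u\in I^r_h(\R^n,\Lambda)$ and $P$ has a symbol in $S^0_c$ supported in a small neighborhood of a point of $\Lambda'$, then $U^{-1}Pu\in S^{r+n/4}(1)$.
\end{enumerate}
If a cut-off $\chi$ equals $1$ near $y$, then $U\chi U^{-1}$ is the identity microlocally near $\gamma(y)$.

Let $\varphi\in C^\infty(V;\R)$ be arbitrary. Write $z=(x,\theta)$ and
\begin{equation}\label{f}
f(y,z)=\varphi(z)+\tfrac12\langle Ax,x\rangle-\langle x,y\rangle+H(y).
\end{equation}
Then
\begin{equation}\label{UJ}
U^{-1}I(a,\varphi)=(2\pi h)^{-\frac n2}J_ha,\quad
f'_y=H'(y)-x,\quad f'_z=(\varphi'_x+Ax-y,\ \varphi'_\theta).
\end{equation}
In particular, $df(y,z)=0$ if and only if $z\in C_\varphi$ and $j_\varphi(z)=\gamma(y)$. The \emph{multiplicity} of $\varphi$ at $z\in C_\varphi$, relative to $A$, is the Milnor number at $z$ of $f(y,\cdot)$, where $y=\varphi'_x(z)+Ax$.

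\begin{Def}
Let $z_0\in C_\varphi$ and $\gamma=j_\varphi(z_0)\in\Lambda'$. We call $\varphi$ \emph{admissible} at $z_0$ if one of the following holds.
\begin{enumerate}[(i)]
\item The map $j_\varphi$ is a homeomorphism from a neighborhood of $z_0$ in $C_\varphi$ onto a neighborhood of $\gamma$ in $\Lambda$, and the multiplicity is finite and constant there.
\item Both $\varphi$ and $\Lambda$ are analytic near these points, and
\begin{equation}\label{sub}
|\varrho(j_\varphi(z))|\le C|\varphi'_\theta(z)|
\end{equation}
for all complex $z$ near $z_0$. Here $\varrho=(\varrho_1,\dots,\varrho_n)$ are analytic defining functions of $\Lambda$ with independent differentials.
\end{enumerate}
\end{Def}

A non-degenerate phase for $\Lambda$ satisfies (i) with multiplicity one, and an analytic clean phase satisfies (ii). Condition \eqref{sub} does not depend on the choice of $\varrho$, so we may take $\varrho=H'(\xi+Ax)-x$. By \eqref{UJ}, we then have $f'_y=\varrho\circ j_\varphi+\Oh(|\varphi'_x+Ax-y|)$. Hence \eqref{sub} is equivalent to \eqref{ineq}, both in the complex and in the real domain.

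\subsection{The Characterization}

\begin{Th}\label{main}
Let $V_0\Subset V$ be open and let $\gamma\in\Lambda'\cap j_\varphi(C_\varphi\cap V_0)$. Suppose that $\varphi$ is admissible at every point of
\[
K=\{z\in C_\varphi\cap\bar V_0: j_\varphi(z)=\gamma\}.
\]
Then there are a weight $w=h^q|\log h|^l$, with $q\in\mathbb Q$ and $l\in\N_0$, and a number $\nu\ge0$ such that the following hold for all $r\in\R$.
\begin{enumerate}[(a)]
\item If $a\in S_c^{r+n/4}(V_0)$, then $w^{-1}I(a,\varphi)\in I_h^r(\R^n,\Lambda)$ microlocally near $\gamma$.
\item If $u\in I_h^r(\R^n,\Lambda)$ microlocally near $\gamma$, then there is $a\in S_c^{r+n/4+\nu}(V_0)$ with $u=w^{-1}I(a,\varphi)$ microlocally near $\gamma$.
\item The point $\gamma$ lies in the closure of an open subset of $\Lambda$ at every point of which (a) and (b) hold with the same $w$ and with $\nu=0$.
\end{enumerate}
If $\varphi$ is non-degenerate on $K$, then $w=h^{m/2}$ and we can take $\nu=0$.
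\end{Th}

\Proof Let $\gamma=\gamma(y_0)$. By Lemmas \ref{anal} and \ref{mu} and by (F4), for every $z\in K$,
\begin{equation}\label{used}
\begin{gathered}
f\text{ is expandable at }(y_0,z),\text{ and}\\
f(y_0,\cdot)\text{ is analytic near $z$ in suitable smooth coordinates.}
\end{gathered}
\end{equation}
The proof of (a)--(c) uses admissibility only through \eqref{used}.

By (F6), $f(y_0,\cdot)$ is locally constant on the compact set $K$. It therefore agrees on $K$ with a locally constant function $c$ on a neighborhood $\Omega$ of $K$. Multiplication by $e^{ic/h}$ preserves the classes $S^k_c(\Omega)$, so we may replace $\varphi$ by $\varphi-c$ on $\Omega$. After shrinking $\Omega$, a partition of unity gives a neighborhood $Y\subset Y'$ of $y_0$ and a scale with
\begin{equation}\label{expK}
J_ha\sim\sum_jw_jT_ja\quad\text{in }C^\infty(Y),
\end{equation}
uniformly for $a$ in bounded subsets of $C_c^\infty(\Omega)$.

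Let $\psi\in C_c^\infty(\Omega)$ equal $1$ near $K$. For any real phase, integration by parts shows that $I(a,\varphi)$ vanishes microlocally off $j_\varphi(C_\varphi\cap\supp a)$. So if $Y$ is small, $I((1-\psi)a,\varphi)$ vanishes microlocally near $\gamma(y)$ for all $y\in Y$ and all $a\in S_c^k(V_0)$. It suffices, therefore, to consider amplitudes supported in $\Omega_0=\Omega\cap V_0$.

We now choose the weight. Consider the open sets
\[
Y_j=\{y\in Y: T_ja(y)\ne0\text{ for some }a\in C_c^\infty(\Omega_0)\}.
\]
Since $K$ meets $\Omega_0$, Lemma \ref{nonzero} gives $a_0\in C_c^\infty(\Omega_0)$ for which $J_ha_0(y_0)$ is not $\Oh(h^\infty)$. Thus $y_0$ lies in some $Y_j$. Let $j_0$ be the least index with $y_0\in\bar Y_{j_0}$, and shrink $Y$ so that $Y_j=\emptyset$ for $j<j_0$. Put $w=h^{-n/2}w_{j_0}$.

Let $a\in S_c^{r+n/4}(\Omega_0)$ and $\chi\in C_c^\infty(Y)$. By \eqref{UJ} and \eqref{expK}, we have $w^{-1}\chi U^{-1}I(a,\varphi)\in S_c^{r+n/4}(Y)$. By (U1), this proves (a) at $\gamma(y)$ for every $y\in Y$.

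For the converse, suppose that in a neighborhood of some $y_1\in Y$ we have a finite sum
\begin{equation}\label{unit}
w_{j_0}=\sum_kc_k\,J_hb_k,\qquad b_k\in C_c^\infty(\Omega_0),\quad c_k=\Oh(h^{-\nu})\text{ in }C^\infty.
\end{equation}
We show that (b) then holds at $\gamma(y_1)$. By (U2), $u=Uv$ microlocally near this point, with $v\in S_c^{r+n/4}$ supported where \eqref{unit} is valid. By \eqref{UJ},
\[
w\,Uv=(2\pi)^{\frac n2}\sum_kU(vc_k)U^{-1}I(b_k,\varphi).
\]
Let $\tilde\varphi=\varphi+\frac12\langle Ax,x\rangle$, and let $\psi_k\in C_c^\infty(\Omega_0)$ equal $1$ near $\supp b_k$. Modulo $\Oh(h^\infty)$, the $k$-th term of the sum is $I(\tilde b_k,\varphi)$, where
\[
\tilde b_k=\psi_k\,e^{-\frac ih\tilde\varphi}\,(vc_k)(hD_x)\big(e^{\frac ih\tilde\varphi}b_k\big)\in S_c^{r+\frac n4+\nu}(\Omega_0).
\]
This is the standard action of a pseudodifferential operator on $e^{i\tilde\varphi/h}b_k$, with $\theta$ as a parameter. It needs no hypothesis on the real function $\tilde\varphi$. Hence (b) holds at $\gamma(y_1)$.

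If $y_1\in Y_{j_0}$, choose $b$ with $T_{j_0}b(y_1)\ne0$. Then $w_{j_0}/J_hb$ is bounded in $C^\infty$ near $y_1$ for small $h$, so \eqref{unit} holds with $\nu=0$. This proves (c). In the non-degenerate case, stationary phase gives $w_{j_0}=h^{(n+m)/2}$ and $y_0\in Y_{j_0}$, which proves the last assertion.

It remains to obtain \eqref{unit} at $y_0$ for some $\nu$. Let $\mathcal M$ be the set of finite sums $\sum c_kJ_hb_k$ with $b_k\in C_c^\infty(\Omega_0)$ and with $c_k=\Oh(h^{-N})$ in $C^\infty(Y)$ for some $N$. Put $\vartheta=h\partial_h$. We have $\vartheta e^{if/h}=-ih^{-1}fe^{if/h}$, and by \eqref{f} the function $f$ is a finite sum of products of a function of $y$ and a function of $z$. Therefore $\vartheta^lJ_ha_0\in\mathcal M$ for every $l$.

In particular, the remainder $R_k=\Oh(w_k)$ in the expansion of $J_ha_0$ satisfies $\vartheta^{2l}R_k=\Oh(h^{-N_l})$ in $C^\infty(Y)$, with $N_l$ independent of $k$. Interpolation on unit intervals of $\log h$ gives $\vartheta^lR_k=\Oh(w_k^{1/2}h^{-N_l/2})$. So the expansion may be differentiated term by term. Write it as
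\[
J_ha_0\sim\sum_qh^q\,\Pi_q(y,\log h),
\]
where $\Pi_q(y,L)$ is a polynomial in $L$ of degree less than $D$. Fix $q$ with $\Pi_q(y_0,\cdot)\ne0$, and let $Q(\vartheta)=\prod_{q'<q}(\vartheta-q')^D$, with $q'$ running through $D^{-1}\N_0$. This operator annihilates the earlier terms and replaces $\Pi_q$ by $\Pi=Q(q+\partial_L)\Pi_q$. Since $Q(q)\neq0$, we still have $\Pi(y_0,\cdot)\ne0$. For some $\delta>0$ and all $k$,
\[
h^{-q}(\vartheta-q)^kQ(\vartheta)J_ha_0=\partial_L^k\Pi(y,\log h)+\Oh(h^{2\delta})
\]
belongs to $\mathcal M$. Taylor's formula
\[
\partial_L^l\Pi(y,0)=\sum_{k<D}\frac{(-L)^k}{k!}\,\partial_L^{k+l}\Pi(y,L)
\]
now shows that $\mathcal M$ contains an element equal to $\partial^l_L\Pi(y,0)+\Oh(h^\delta)$ in $C^\infty(Y)$. For some $l$ its leading term does not vanish at $y_0$. Dividing by this element and multiplying by $w_{j_0}$ gives \eqref{unit} near $y_0$.\Done

\subsection{Phase Functions Not Assumed to Be Admissible}

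At generic points, analyticity or finite multiplicity is enough.

\begin{Th}\label{generic}
Let $V_0\Subset V$ be open, with $\Lambda'\subset j_\varphi(C_\varphi\cap V_0)$. Assume either that $\varphi$ and $\Lambda'$ are analytic, or that $\Lambda_\varphi\subset\Lambda$ and $\varphi$ has finite multiplicity on $C_\varphi\cap j_\varphi^{-1}(\Lambda')$. Then, for every $\gamma$ in an open dense subset of $\Lambda'$, statements (a) and (b) of Theorem \ref{main} hold with some weight $w$ and with $\nu=0$.
\end{Th}

\Proof By Theorem \ref{main}(c), it is enough to verify the hypothesis of that theorem at a dense set of points. In the analytic case this is Lemma \ref{ae}.

In the other case, fix $y_1\in Y'$. The set $K$ for $\gamma(y_1)$ is compact and discrete, hence finite. At each of its points take the polynomial model $F(\kappa(y),\cdot)$ and the ball $B$ used in the proof of Lemma \ref{mu}. For $y$ near $y_1$, the set $K$ for $\gamma(y)$ consists of real critical points of these models. The total number of their distinct complex critical points in the balls is bounded and lower semicontinuous in $y$. Every small open neighborhood of $y_1$ thus contains a non-empty open set on which this number is constant, namely the set where it is largest. There the critical points depend continuously on $y$ and keep their multiplicities. By conjugation symmetry, the real ones stay real. A real one, $z(y)$, lies in $C_\varphi$, and $j_\varphi(z(y))=\gamma(y)$ because $\Lambda_\varphi\subset\Lambda$. Every nearby point of $C_\varphi$ is on the same branch. Hence (i) holds at $z(y)$.\Done

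For analytic phases, the first half of the characterization forces the second.

\begin{Th}\label{nec}
Let $\varphi$ and $\Lambda'$ be analytic, let $z_0\in C_\varphi$, and let $\gamma=j_\varphi(z_0)\in\Lambda'$. Suppose that there are $r\in\R$ and a neighborhood $\Omega$ of $z_0$ such that $I(a,\varphi)\in I^r_h(\R^n,\Lambda)$ for all $a\in C_c^\infty(\Omega)$. Then \eqref{sub} holds for all real $z$ near $z_0$. Moreover, (a), (b) and (c) of Theorem \ref{main} hold for every sufficiently small open neighborhood $V_0$ of $z_0$.
\end{Th}

\Proof Let $\gamma=\gamma(y_0)$. After shrinking $\Omega$, choose $P$ as in (U2) with symbol equal to $1$ near $j_\varphi(\bar\Omega)$. Then $(1-P)I(a,\varphi)=\Oh(h^\infty)$ in the Schwartz space. By (U2) and \eqref{UJ}, $f$ is regular at $(y_0,z)$ for every $z\in\Omega$. Lemma \ref{anal}(c) gives the real inequality, and Lemma \ref{anal}(b) gives \eqref{used} whenever $V_0\Subset\Omega$.\Done

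\subsection{Examples}

Let $n=1$, let $\Lambda$ be the zero section, and let $\gamma=(0,0)$. Then \eqref{sub} reads $|\varphi'_x|\le C|\varphi'_\theta|$. In all the examples $\Lambda_\varphi=\Lambda$ near $x=0$. Microlocal statements about $I(a,\varphi)$ near $\gamma$ are therefore local statements near $x=0$, and membership in $I^r_h$ means being $\Oh(h^{-r-1/4})$ in $C^\infty$.

\medskip\noindent{\bf 1. Admissible phases.}
Let $\kappa$ be smooth with $|\kappa|<2$. The phase $\theta_1^4+\theta_2^4+\kappa(x)\theta_1^2\theta_2^2$ satisfies (i) with multiplicity $9$, and $w=h^{1/2}$. Where $\kappa'\ne0$, the function $\varphi'_x$ is not in the ideal generated by $\varphi'_\theta$. The usual integration by parts therefore does not give even part (a). The phase $\theta_1^2\theta_2^2$ satisfies (ii) and has a singular critical set; here $w=h^{1/2}|\log h|$.

\medskip\noindent{\bf 2. The loss $\nu$ can be unavoidable.}
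Let $\theta=(\tau,v)\in\R\times\R^{14}$, $Q=\sum v_j^2$, and
\[
\varphi=\tau\,(Q^2+x\tau^2Q+\tau^4).
\]
For complex arguments,
\[
2|\varphi'_\theta|\ge|Q^2+3x\tau^2Q+5\tau^4|+|Q|^{1/2}|2\tau Q+x\tau^3|.
\]
When $x=0$, the right side vanishes only for $Q=\tau=0$. By homogeneity it is at least $c(|\tau|+|Q|^{1/2})^4$ for small $x$. Since $\varphi'_x=\tau^3Q$, condition (ii) holds.

For real $\theta$ we have $|\varphi'_\theta|\ge c|\theta|^4$. Rescaling $\theta$ by $h^{1/5}$ and integrating by parts at infinity gives, for $a\in S_c^0$ and small $x$,
\[
I(a,\varphi)(x)=h^3\big(E(x)a(x,0)+\Oh(h^{1/5})\big),\qquad E(x)=\int e^{i\varphi}d\theta,
\]
where the last integral is oscillatory. Since $\varphi$ is odd in $\theta$, polar coordinates give $E=-\frac\pi5\int_{S^{14}}\delta''(\varphi)$. The integrand is homogeneous of degree $-15$, so the sphere may be replaced by the cylinder $|v|=1$. Thus
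\[
E(x)=-\frac\pi5|S^{13}|\int\delta''(\tau+x\tau^3+\tau^5)\,d\tau=\frac{6\pi}5|S^{13}|\,x.
\]
Statement (a) forces $h^3=\Oh(w)$. Statement (b), for a cut-off function $u$ with $u(0)=1$, forces $w=\Oh(h^{3+1/5-\nu})$. Hence $\nu\ge\frac15$ for every possible weight.

\medskip\noindent{\bf 3. The exceptional set in Theorem \ref{generic} can be non-empty.}
Let $\varphi=\theta^4+x^2\theta^2$. Then $C_\varphi=\{\theta=0\}$ is mapped diffeomorphically onto $\Lambda$, and \eqref{sub} holds in the real domain. For $a\in C_c^\infty$ with $a(0,0)=1$,
\[
h^{-1/4}I(a,\varphi)(h^{1/4}t)\to\Psi(t)=\int e^{i(s^4+t^2s^2)}ds
\]
locally uniformly in $t$. Suppose that $I(a,\varphi)$ belonged to some $I^r_h$ near $\gamma$. Then high derivatives of the left side would tend to $0$, and $\Psi$ would be a polynomial. This is impossible, because $\Psi(0)\ne0$ and $\Psi(t)\to0$ as $t\to\infty$.

\medskip\noindent{\bf 4. Theorem \ref{nec} covers further phases.}
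For $\varphi=(\theta_1^2+\theta_2^2)^2+x\theta_1^4$, the inequality \eqref{sub} fails at the complex points $x=0$, $\theta=(t,it)$. In polar coordinates $(\rho,\alpha)$, however, the substitution $\rho'=\rho(1+x\cos^4\alpha)^{1/4}$ removes $x$ from the phase. So $I(a,\varphi)$ is bounded in $C^\infty$, and Theorem \ref{nec} applies.

\Remark For analytic phases, \eqref{sub} is thus sufficient in the complex domain and necessary in the real domain. Examples 3 and 4 show that neither implication can be reversed. We do not know a geometric condition between the two which is both necessary and sufficient.

\end{document}
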